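\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newcommand\bb[1]{{\mathbb #1}}
\newcommand\C[1]{{\mathcal #1}}
\newcommand\fk[1]{\mathfrak{#1}}
\newcommand\fg{{\mathfrak g}}
\newcommand\ep{{\epsilon}}
\newcommand\wt[1]{\widetilde{#1}}
\newcommand\wh[1]{\widehat{#1}}
\newcommand\Pf{\operatorname{Pf}}
\newcommand\gr{\operatorname{gr}}
\newcommand\tr{\operatorname{tr}}
\newcommand\Hom{\operatorname{Hom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[Differential operators on classical flag varieties]{Diminutive $K$-types and differential operators on classical flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
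For every partial flag variety of a complex symplectic or orthogonal group and every twist, we decide whether the enveloping algebra maps onto the algebra of global twisted differential operators. Equivalently, we solve Kostant's problem for all scalar generalized Verma modules of these groups. A failure of surjectivity is always visible on a diminutive $K$-type.
\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be $Sp(N,\bb C)$ or $SO(N,\bb C)$, and let $P$ be a parabolic subgroup. Each character $\nu$ of $\fk p$ gives an algebra $D_\nu$ of twisted differential operators on $G/P$, and a homomorphism
$$\psi_\nu: U(\fg)\longrightarrow D_\nu .$$
To decide whether $\psi_\nu$ is onto is Kostant's problem \cite{Jo} for the scalar generalized Verma module $M(\nu)$. The question also arises in Vogan's work on the irreducibility of cohomologically induced modules \cite{V2}. The map is known to be onto under dominance conditions on $\nu$ (\cite{CD}, \cite{GJ}, \cite{BB}). It is onto for all $\nu$ if the moment map of $T^*(G/P)$ is birational with normal image \cite{BB}, which settles type $A$ by \cite{KP1}. In the other types it can fail, as Conze-Berline and Duflo \cite{CD} found in rank two.

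\smallskip
A closely related inclusion is studied by Barbasch and Wong (\cite{BW1}, \cite{BW2}), following an example of Vogan \cite{V1}. They identify Brylinski's quantization \cite{Br} of a classical nilpotent variety with the cyclic submodule of an induced module, at one particular parameter for each orbit. They determine this submodule by splitting off $GL$-factors and comparing multiplicities of {\it diminutive $K$-types}, the constituents of the even exterior powers of $\bb C^N$.

\medskip
We apply this idea to the image of $\psi_\nu$, and find exactly when $\psi_\nu$ is onto, for all $P$ and all $\nu$ (Theorem \ref{thm:main}). To our knowledge, only sufficient conditions and special cases were known. Suppose the Levi factor is $GL(a_1)\times\dots\times GL(a_k)$ times $Sp(d)$ or $SO(d)$. Each $GL$-factor contributes a string $\Delta_j$ to the infinitesimal character. Put $I_h=\{-h,-h+1,\dots,h\}$. Then $\psi_\nu$ fails to be onto precisely in the following cases:
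$$\begin{cases}
0\in\Delta_j\subseteq I_{d/2-1}\ \text{ for some } j, & G \text{ symplectic};\\
I_{d/2}\subseteq\Delta_j\ \text{ for some } j, & G \text{ orthogonal},\ d>0;\\
0\in\Delta_l\subseteq I_{h-1}\ \text{ and }\ I_h\subseteq \Delta_j\ \text{ for some } j,l,h, & G\text{ orthogonal},\ d=0.
\end{cases}$$
The main tool is a reduction theorem (Theorem \ref{thm:double}) that removes one string of arbitrary length. The only new generators it creates are Pfaffians, and these span diminutive $K$-types. Exceptional groups are not treated here.

\subsection{Notations}
All varieties and algebras are over $\bb C$, and $R(\cdot)$ denotes the ring of regular functions.

\smallskip
\noindent{\bf (a) Flag varieties.} Let $V=\bb C^N$ carry a symplectic form ($\ep=1$) or a nondegenerate symmetric form ($\ep=-1$). Let $\wt G$ be its isometry group, with identity component $G$. A parabolic subgroup $P$ has {\it type} $(a_1,\dots,a_k;d)$ if it is the stabilizer of an isotropic flag $U_1\subset\dots\subset U_k$ with $\dim U_j/U_{j-1}=a_j>0$ and $\dim U_k^\perp/U_k=d$. Its Levi factor $L$ is the product of the $GL(a_j)$ with $Sp(d)$ or $SO(d)$. We count a factor $SO(2)$ as $GL(1)$, so that $d\neq2$ for orthogonal groups. Write $\fk p=\fk l+\fk n$ and $F=G/P$.

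\medskip
\noindent{\bf (b) Twisted differential operators.} Let $\C K_F$ be the canonical bundle and $\C U_j$ the tautological bundles. For $\nu\in\bb C^k$, let $\C D_\nu$ be the sheaf of differential operators on the formal line bundle
$$\C L_\nu=\C K_F^{1/2}\otimes\bigotimes_j\det(\C U_j/\C U_{j-1})^{\nu_j}.$$
Put $D_\nu=\Gamma(F,\C D_\nu)$, and let $J_\nu$ and $B_\nu$ be the kernel and the image of $\psi_\nu$. Transposition gives $D_\nu^{op}=D_{-\nu}$, and acts by $-1$ on $\fg$. Finally,
$$M(\nu)=U(\fg)\otimes_{U(\fk p)}\bb C_{\nu-\rho(\fk n)} .$$
The group $P$ acts on this quotient of $U(\fg)$ by the adjoint action.

\medskip
\noindent{\bf (c) Strings.} The {\it string} of length $a$ and centre $x\in\bb C$ is the set $\{x-\frac{a-1}2,\dots,x+\frac{a-1}2\}$, with steps of one. The product of its entries is written $[x]_a$, and $[x]_0=1$. The $j$-th string $\Delta_j$ of $\nu$ has length $a_j$ and centre $\nu_j$. The set $I_h$ is defined as above for $h\in\frac12\bb Z$, and is empty for $h<0$. The coordinates of the infinitesimal character of $M(\nu)$ are the entries of the $\Delta_j$, together with the coordinates of $\rho$ for $Sp(d)$ or $SO(d)$. The latter lie in $I_{d/2}$.

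If $\Delta$ has length $a$ and centre $x$, a comparison of endpoints gives
\begin{equation}\label{eq:zeros}
\begin{aligned}
{}[x]_{a-i}=0&\iff \Delta\supseteq I_{i/2} &&(0\le i\le a),\\
[x]_{i-a}=0&\iff \Delta\subseteq I_{i/2-1} &&(i\ge a).
\end{aligned}
\end{equation}

\medskip
\noindent{\bf (d) Covariants.} The algebras $B_\nu\subseteq D_\nu$ are Harish-Chandra modules for $G$ regarded as a real group, and their $K$-types are their irreducible $G$-submodules. For a finite dimensional $G$-module $E$, put $[E:B]=\dim(E\otimes B)^G$. A {\it covariant of type $E$} is an element of $(E\otimes U(\fg))^G$. It is a {\it $\wt G$-covariant} if it is fixed by $\wt G$. Congruences between covariants are meant componentwise, and $\doteq$ denotes equality up to a nonzero scalar.

Let $X$ be the generic matrix of $\fg$, with entries in $S(\fg)$. For $p$ even in the symplectic case, and $p$ odd in the orthogonal case, $X^p$ defines a bivector $\Omega_p\in\wedge^2V\otimes S(\fg)$. By the first fundamental theorem of invariant theory,
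\begin{equation}\label{eq:fft}
(\wedge V\otimes S(\fg))^{\wt G}\ \text{ is generated by the }\ \Omega_p\ \text{ and the }\ \tr X^p .
\end{equation}
Let $\ell$ be the number of irreducible $L$-summands of $V$, so $\ell=2k$ if $d=0$ and $\ell=2k+1$ otherwise. The module $V\otimes M(\nu)$ is filtered by $\ell$ highest weight modules. The matrix of generators of $U(\fg)$ acts on it as a combination of Casimir operators, and so satisfies a monic equation of degree $\ell$ modulo $J_\nu$. The centre of $U(\fg)$ acts on $M(\nu)$ by scalars. Hence
\begin{equation}\label{eq:minpol}
\gr J_\nu\ \text{ contains the entries of }\ X^\ell\ \text{ and all }\ \tr X^p\ \ (p>0).
\end{equation}

\medskip
Two known results will be used throughout. For the first, see \cite{BB}; the arguments there do not depend on the twist.

\begin{theorem}\label{thm:BB}
The sheaves $\C O_{T^*F}$ and $\C D_\nu$ have no higher cohomology, $\gr D_\nu=R(T^*F)$, and $[E:D_\nu]=\dim E^L$. Moreover,
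$$(E\otimes D_\nu)^G=(E\otimes M(\nu))^P=\Hom_\fg(M(\nu),E\otimes M(\nu)).$$
Thus $D_\nu$ is the algebra of $\operatorname{ad}\fg$-finite endomorphisms of $M(\nu)$, and $J_\nu=\operatorname{Ann}M(\nu)$.
\end{theorem}

We call $E$ {\it deficient} for $\nu$ if $[E:B_\nu]<\dim E^L$. So $\psi_\nu$ is onto if and only if no $E$ is deficient.

For type $(r;0)$, it is well known that $\psi_\nu$ is always onto. Indeed, $S^t(\fg/\fk p)$ is then a semisimple and multiplicity free $P$-module. By the Borel--Weil theorem, the sections of its summands form distinct irreducible $G$-modules. Each of them is hit by $S^t(\fg)$, which generates the bundle. So $\gr\psi_\nu$ is onto.

\begin{theorem}[{\cite[\S5]{BJ}, \cite[Chapter 15]{Ja}}]\label{thm:BJ}
The ideal $J_\nu$ depends only on $\fk l$ and its character $\nu$, and not on the parabolic subalgebra with Levi factor $\fk l$.
\end{theorem}

In particular, permuting the strings, or replacing a string by its negative, changes $(L,J_\nu)$ only by conjugation under $\wt G$. We make such changes freely.

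\section{Reduction to Smaller Groups}
Let $k\geq1$ and $a=a_1$. Let $V'$ be a space of the same kind as $V$, of dimension $N'=N-2a$. Its group $G'$ has a flag variety $F'$ of type $(a_2,\dots,a_k;d)$, with parameter $\nu'=(\nu_2,\dots,\nu_k)$. We start with upper bounds for $B_\nu$.

\begin{lemma}\label{lem:top}
For a covariant $u$ of type $E$, let $u(\nu)\in E^L$ be the component of $u\cdot1\in E\otimes M(\nu)$ along the highest weight vector.
\begin{itemize}
\item[(a)] For $\nu$ outside a countable union of hyperplanes, $u\equiv0$ modulo $J_\nu$ if and only if $u(\nu)=0$.
\item[(b)] Let $G$ be orthogonal, $d>0$ and $\wt L=\prod GL(a_j)\times O(d)$. For any $\wt G$-module $E$ and any $\nu$, the $\wt G$-covariants of type $E$ span a space of dimension at most $\dim E^{\wt L}$ modulo $J_\nu$.
\item[(c)] If $\wedge^iV'$ is deficient for $\nu'$, then $\wedge^iV$ is deficient for $\nu$.
\end{itemize}
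\end{lemma}
\begin{proof}
The components of $u$ span an $\operatorname{ad}\fg$-stable space, so $u\equiv0$ if and only if $u\cdot1=0$. The map $u\mapsto u\cdot1$ depends polynomially on $\nu$. An upper bound for its rank therefore passes from a set of parameters to its Zariski closure.

Let $\fk m+\fk u\supseteq\fk p$ be a parabolic subalgebra. Grade $M(\nu)$ by a central element of $\fk m$ with positive integer eigenvalues on $\fk u$. The top layer is $U(\fk m)\cdot1$. A $\fk u$-invariant vector in a lower layer gives a highest weight vector in that layer. The Casimir operator then imposes a linear equation on $\nu$ which is not constant in the direction of the characters of $\fk m$. Suppose $\nu$ satisfies none of these countably many equations. The vector $u\cdot 1$ is killed by the diagonal action of $\fk u$, so its component in the highest layer where it is nonzero lies in $E\otimes M(\nu)^{\fk u}$. Hence $u\cdot1$ is determined by its component in the top layer. This component is $u_{\fk m}\cdot1$, where $u_{\fk m}\in(E\otimes U(\fk m))^{\fk m}$ is the Harish-Chandra projection of $u$.

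The choice $\fk m=\fk l$ gives (a). It also gives (b), since $u(\nu)\in E^{\wt L}$ for a $\wt G$-covariant. The choice $\fk m=\fk{gl}(a)\times\fg'$ gives
$$[E:B_\nu]\le[E^{GL(a)}:B_{\nu'}]$$
for all but countably many $\nu_1$, and hence for all $\nu_1$. This implies (c), because $\wedge^iV'$ is a summand of $(\wedge^iV)^{GL(a)}$.
\end{proof}

Lower bounds come from two constructions. The first uses the doubling variety of Piatetski-Shapiro and Rallis \cite{GPR}. Let $\wh V=V\oplus V'$, with the form on $V'$ negated, and let $\wh U$ be the enveloping algebra of its isometry group. Let $Y$ be its flag variety of type $(r;0)$, where $r=N'+a$. We use the twist $\nu_1$ on $Y$, and write $\C D$ and $\wh J\subset\wh U$ for the corresponding sheaf and ideal. Put $J'=J_{-\nu'}\subset U(\fg')$.

\begin{theorem}\label{thm:double}
There is an algebra homomorphism $\beta:\wh U^{G'}\to D_\nu$ which extends $\psi_\nu$ and vanishes on $(\wh J+\wh UJ')^{G'}$. Let $b=\nu_1-\frac{a-1}2$ be the lowest entry of $\Delta_1$. Then $\beta$ is onto provided that
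\begin{itemize}
\item[(i)] $\psi_{-\nu'}$ is onto, and
\item[(ii)] no coordinate of the infinitesimal character of $M(\nu')$ lies in $\pm(b-\bb Z_{>0})$.
\end{itemize}
\end{theorem}
\begin{proof}
Stratify $Y$ by $Y_j=\{S\ |\ \dim S\cap V'=j\}$. For $S\in Y_0$, the space $U=S\cap V$ has dimension $a$, and $S/U$ is the graph of an isometry $U^\perp/U\to V'$. So $Y_0$ is a principal $G'$-bundle over the Grassmannian $G\cdot U_1$, and $F=Y_0\times_{G'}F'$. We have $\det S=\det U$ equivariantly, and $G'$ is unimodular. Hence $\C L_\nu$ pulls back to $\C L_{\nu_1}\boxtimes\C L_{\nu'}$ on $Y_0\times F'$, and $\C D_\nu$ is the Hamiltonian reduction of $\C D\boxtimes\C D_{\nu'}$ by $G'$. Taking sections along $F'$ and using $D_{\nu'}^{op}=D_{-\nu'}$, we obtain
\begin{equation}\label{eq:reduction}
D_\nu=\Gamma\big(Y_0,\ \C D\otimes_{U(\fg')}D_{-\nu'}\big)^{G'}.
\end{equation}
The map $\beta(u)=u\otimes1$ has the properties in the first sentence.

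\smallskip
For surjectivity we estimate weights along the boundary, in the spirit of \cite{MN}. Let $c(x)$ be the central element of $U(\fg')$ with Harish-Chandra image $\prod_i(h_i^2-x^2)$. Call a $U(\fg')$-module {\it torsion} if each vector is killed by a product of elements $c(x)$ with $x\in b-\bb Z_{>0}$. We claim that
\begin{equation}\label{eq:torsion}
H^q(Y_0,\C D)\ \text{ is torsion under left multiplication, for all } q>0 .
\end{equation}
Since $\C D$ has no higher cohomology on $Y$, it is enough to treat the local cohomology along each $Y_j$, $j\ge1$.

Let $S\in Y_j$ and $S'=S\cap V'$. The projection $S\to V$ has kernel $S'$ and cokernel $(S\cap V)^*$, the latter of dimension $a+j$. The tangent space of $Y$ is $S^2S^*$ or $\wedge^2S^*$, and it maps onto
$$\C N_S=S'^*\otimes(S\cap V)^*.$$
So $Y_j$ is a transversal degeneracy locus. It is smooth of codimension $j(a+j)\geq2$, with normal bundle $\C N$. The only nonzero local cohomology sheaf of $\C D$ along $Y_j$ has an exhaustive $\fg'$-stable filtration with locally free quotients
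$$\C F_t=S^t\C N\otimes\det\C N\otimes\C D|_{Y_j}\qquad(t\ge0).$$
It suffices to show that each $\C F_t$ is killed by a single product of the elements $c(x)$.

Let $\fk u$ be the nilradical of the stabilizer of $S'$ in $\fg'$, and let $\fk{gl}(S')\times\fg''$ be a Levi factor. The projection of $S$ to $V'$ is $S'^\perp$. Hence $\fk{gl}(S')+\fk u$ fixes $S$, and acts on the fibre of $\C F_t$ at $S$, with $\fk u$ acting by zero. As characters of $\fk{gl}(S')$,
$$\C L_{\nu_1}=\det{}^{\nu_1+(r+\ep)/2},\qquad\det\C N=\det{}^{-a-j},\qquad\rho(\fk u)=\det{}^{(N'-j+\ep)/2}.$$
After subtracting $\rho(\fk u)$, the fibre is therefore a sum of copies of $\det^{\nu_1-(a+j)/2}\otimes S^t\C N_S$. The first factor has infinitesimal character $(b-1,\dots,b-j)$, and the second is polynomial in $S'^*$. So finitely many infinitesimal characters occur, and all their coordinates lie in $b-\bb Z_{>0}$. Let $z$ be the product of the $c(x)$ over these coordinates $x$. It does not depend on $S$. By the Harish-Chandra homomorphism,
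$$z\in z_1z_2+\fk u\,U(\fg'),$$
where $z_2\in U(\fg'')$, and $z_1\in U(\fk{gl}(S'))$ kills the fibre. Thus for a local section $f$ of $\C F_t$, the section $zf$ vanishes in every fibre. Hence $zf=0$, which proves \eqref{eq:torsion}.

\smallskip
By (i), $D_{-\nu'}=U(\fg')/J'$. Choose a $G'$-equivariant resolution of it by finitely generated free left $U(\fg')$-modules, beginning with $U(\fg')$. The action on $Y_0$ is free, so $\C D|_{Y_0}$ is flat over $U(\fg')$. We obtain a resolution of $\C D/\C DJ'$ on $Y_0$ by finite sums of copies of $\C D$. By \eqref{eq:torsion} and dimension shifting, the cokernel of
$$\Gamma(Y_0,\C D)\longrightarrow\Gamma(Y_0,\C D/\C DJ')$$
is torsion. The source is $\Gamma(Y,\C D)=\wh U/\wh J$, because the boundary has codimension at least two. Taking $G'$-invariants and using \eqref{eq:reduction}, we see that the cokernel of $\beta$ is torsion.

Locally over the Grassmannian, an invariant section of $\C D/\C DJ'$ lifts to an invariant operator, and this operator commutes with $c(x)$. So $c(x)$ acts on $D_\nu$ by its value modulo $J'$. By (ii) this scalar is nonzero for $x\in b-\bb Z_{>0}$. The cokernel of $\beta$ is therefore zero.
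\end{proof}

The second construction removes the factor $Sp(d)$ or $SO(d)$. It is one step of the Kraft--Procesi construction \cite{KP2}, quantized as in \cite{Br}. Let $d>0$. Let $W$ have dimension $N-d$ and carry a form of the kind opposite to $V$, with groups $H\subseteq\wt H$. Let $P_H$ be the stabilizer of a flag $W_1\subset\dots\subset W_k$ of type $(a_1,\dots,a_k;0)$. Objects attached to $P_H$ and the parameter $-\nu$ get a subscript $H$.

Let $\bb A$ be the Weyl algebra of the symplectic space $\Hom(W,V)$, with the Bernstein filtration. It receives commuting maps from $U(\fg)$ and $U(\fk h)$, and the two moment maps are $T\mapsto TT^*$ and $T\mapsto T^*T$. By \cite{Ho}, the elements of $\bb A^{\wt H}$ of degree $\le2t$ are the images of the elements of $U(\fg)$ of degree $\le t$.

\begin{theorem}\label{thm:howe}
There is an algebra homomorphism $\theta:\bb A^H\to D_\nu$ which is compatible with $\psi_\nu$ and vanishes on $(\bb AJ_H)^H$. If $\psi_H$ is onto and $a_j<d$ for all $j$, then $\theta$ is onto.
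\end{theorem}
\begin{proof}
Write $P_H=Q\ltimes N_0$ with $Q\subseteq GL(W_k)$. Realize $\bb A$ on half-densities on $\C X=\Hom(W_k,V)$. Then $\fk n_0$ acts by multiplication by the quadrics $x\mapsto(xw,xw')$. On the open set of injective maps, these quadrics cut out transversally a principal $Q$-bundle over $F$. Its conormal bundle is trivial with fibre $\fk n_0$, and its relative tangent bundle is trivial with fibre $\fk q$. Along it, $\C K_{\C X}^{1/2}\otimes\det(\text{normal bundle})$ is thus the pullback of $\C K_F^{1/2}$ twisted by $-\rho(\fk n_H)$. So Hamiltonian reduction of this open set by $P_H$, at the character $-\nu-\rho(\fk n_H)$, gives $\C D_\nu$. We define $\theta$ as the composite
$$\bb A^H\longrightarrow(\bb A\otimes_{U(\fk h)}M_H)^{P_H}\longrightarrow D_\nu .$$

By Theorem \ref{thm:BB}, we also have a map
\begin{equation}\label{eq:big}
(\bb A\otimes D_H)^H=(\bb A\otimes M_H)^{P_H}\longrightarrow D_\nu .
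\end{equation}
If $\psi_H$ is onto, it has the same image as $\theta$. We show that \eqref{eq:big} is onto on symbols, giving $\fk h$ degree two. On invariants of the centre of $GL(W_k)$, the Bernstein degree is twice the order. So the symbol map is the composite of the restrictions
\begin{equation}\label{eq:symbols}
R\big(\Hom(W,V)\times T^*F_H\big)^H\longrightarrow R(\C Z)^{P_H}\longrightarrow R(\C Z^\circ)^{P_H}=R(T^*F).
\end{equation}
Here $\C Z$ is the scheme $\{T\ |\ T^*T\in\fk n_H\}$, and $\C Z^\circ$ is its open part where $x=T|_{W_k}$ is injective.

Inside $T^*\C X$, the set $\C Z$ is the union of the conormal bundles to the $Q$-orbits of maps $x$ with isotropic image. Such an orbit is determined by the flag $x(W_j)$. If this flag has jumps $b_j\le a_j$, the corresponding part of $\C Z$ has dimension $\dim\C X+\dim F_b$, where $F_b$ is the variety of such flags. Lowering $b_j$ by one raises the dimension $d_b\geq d$ of the residual space by two. Comparing Levi factors, it lowers $\dim F_b$ by
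$$d_b-b_j+\tfrac{3+\ep}2\ \geq\ 2.$$
Hence $\C Z$ is a complete intersection, and $\C Z\setminus\C Z^\circ$ has codimension at least two. So the second map in \eqref{eq:symbols} is bijective.

It also follows that $H\times_{P_H}\C Z$ is cut out of $\Hom(W,V)\times T^*F_H$ by a regular sequence of $\dim H$ global functions. The Koszul complex and Theorem \ref{thm:BB} show that the first map in \eqref{eq:symbols} is onto.
\end{proof}

\section{Pfaffians and diminutive $K$-types}
We now compare the image of $\beta$ with $B_\nu$. In this section $G$ is orthogonal, except in Proposition \ref{prop:gens}(a), which holds for both kinds of groups.

Take an orthonormal basis $e_p$ of $V$, and let $X_{pq}$ be the standard generators of $\fg$. Put
$$\Omega=\sum_{p<q}e_p\wedge e_q\otimes X_{pq}\in\wedge V\otimes U(\fg),\qquad\Pf_{2s}=\Omega^s/s!.$$
These are the noncommutative Pfaffians (see \cite{IU}). The summands of $\Omega$ commute with each other, since the product of two summands with a common index is zero. The element $\Pf_{2s}$ is a $\wt G$-covariant of type $\wedge^{2s}V$. Its Hodge dual $*\Pf_{2s}$ is a covariant of type $\wedge^{N-2s}V$ on which $\wt G$ acts by $\det$. For $N=2n$, the central element $*\Pf_N$ has Harish-Chandra image $\doteq h_1\cdots h_n$.

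\begin{proposition}\label{prop:pf}
Let $P$ have type $(r;0)$, with string $\Delta$. For $0\le2s\le r$,
$$*\Pf_{2r-2s}\ \doteq\ [\nu]_{r-2s}\Pf_{2s}\pmod{J_\nu}.$$
In particular, suppose that $0\in\Delta$, and let $h$ be the least integer with $\Delta\subseteq I_{h-1}$. Then $h\le r$ and $\Pf_{2h}\equiv0$.
\end{proposition}
\begin{proof}
The space $(\wedge^{2s}V)^L$ is spanned by $\omega^s$, where $\omega$ is the $GL(r)$-invariant bivector. Take a hyperbolic basis $f_{\pm1},\dots,f_{\pm r}$ adapted to $L$. The coefficient of $f_1\wedge f_{-1}\wedge\dots\wedge f_s\wedge f_{-s}$ in $\Pf_{2s}$ is the central Pfaffian of a subalgebra $\fk{so}(2s)$. The generator of $M(\nu)$ is a highest weight vector for this subalgebra, of weight $(\mu,\dots,\mu)$ with $\mu=\nu-\frac{r-1}2$. So for $0\le s\le r$,
$$\Pf_{2s}(\nu)\doteq\mu(\mu+1)\cdots(\mu+s-1)\,\omega^s,$$
with a scalar independent of $\nu$. The ratio of these products for $r-s$ and for $s$ is $[\nu]_{r-2s}$. By Lemma \ref{lem:top}(a), the identity holds for general $\nu$. It is polynomial in $\nu$, so it holds for all $\nu$.

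In the last statement, $\Delta$ contains $0$ and one of $\pm(h-1)$, so $h\le r<2h$. Take $s=r-h$ and use \eqref{eq:zeros}.
\end{proof}

Return to $\wh V=V\oplus V'$. From now on, an {\it index} for $V$ is an integer $i$ with $0\le i\le N$ and $i\equiv N\pmod 2$. For an index $i$, let
$$\Phi_i\in\wedge^iV\otimes\wh U^{G'}$$
be the component of the Pfaffian $\Pf_{N'+i}$ of $\wh V$ along $\wedge^iV\otimes\wedge^{N'}V'$. The complementary component of the Pfaffian $\Pf_{N-i}$ of $\wh V$ is the Pfaffian $\Pf_{N-i}$ of $V$. Proposition \ref{prop:pf}, applied to $Y$, therefore gives
\begin{equation}\label{eq:phi}
\begin{aligned}
\psi_\nu(*\Pf_{N-i})&\doteq[\nu_1]_{a-i}\ \beta(\Phi_i)&&(i\le a),\\
\beta(\Phi_i)&\doteq[\nu_1]_{i-a}\ \psi_\nu(*\Pf_{N-i})&&(i\ge a).
\end{aligned}
\end{equation}

Write $\wh U^{G'}=\wh U^+\oplus\wh U^-$, where $\wt G'/G'$ acts trivially on $\wh U^+$ and nontrivially on $\wh U^-$. For symplectic groups $\wh U^-=0$. Let $\wh J_0\subseteq\wh J$ be the ideal generated by the entries of the quadratic equation preceding \eqref{eq:minpol}. It is stable under the full isometry group of $\wh V$.

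\begin{proposition}\label{prop:gens}\mbox{}
\begin{itemize}
\item[(a)] Modulo $\wh J_0$, every element of $\wh U^+$ of degree $\le t$ is congruent to an element of $U(\fg)$ of degree $\le t$. The same holds for $\wt G$-covariants with components in $\wh U^+$.
\item[(b)] Modulo $\wh J_0$, the left $U(\fg)$-module $\wh U^-$ is contained in the one generated by the components of the $\Phi_i$.
\end{itemize}
\end{proposition}
\begin{proof}
By induction on the degree and complete reducibility, we may argue with symbols. The generic matrix of $\wh V$ is $Z=\left(\begin{smallmatrix}X&C\\C'&X'\end{smallmatrix}\right)$ with $C'=-C^*$. Modulo $\gr\wh J_0$ we have $Z^2=0$, that is,
\begin{equation}\label{eq:square}
CC'=-X^2,\qquad CX'=-XC,\qquad X'C'=-C'X,\qquad X'^2=-C'C.
\end{equation}
By the first fundamental theorem, the $\wt G'$-invariants are generated by the entries of $X$, the entries of the $CX'^pC'$, and the $\tr X'^p$ with $p\geq2$. By \eqref{eq:square}, $CX'^pC'=\pm X^{p+2}$ and $\tr X'^p=\pm\tr X^p$. This proves (a).

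As a module over these invariants, the $\det$-isotypic part is generated by the elements of $\wedge^{N'}V'$ that are wedge products of vectors $X'^pC'v$ ($v\in V$) and bivectors $X'^p$. By \eqref{eq:square}, $X'^pC'v=\pm C'X^pv$, and $X'^p=\pm C'X^{p-2}C$ for $p\ge2$. So over $S(\fg)$ we need only the products of $i$ vectors $C'v$ with $(N'-i)/2$ copies of $X'$. Up to a nonzero scalar, such a product is a component of the symbol of $\Phi_i$, modulo $S(\fg)$-multiples of products with smaller $i$. This proves (b).
\end{proof}

\begin{definition}
An index $i$ is {\bf untwisted} for $\nu$ if $*\Pf_{N-i}$ is congruent modulo $J_\nu$ to a $\wt G$-covariant of type $\wedge^iV$.
\end{definition}
For example, $i$ is untwisted if $\Pf_{N-i}\equiv0$. The notion is not affected by conjugating $J_\nu$ under $\wt G$.

\begin{lemma}\label{lem:lift}
Let $i$ be an index for $V$. Suppose every index $i'\le i$ for $V'$ is untwisted for $-\nu'$. Then $\beta(\Phi_i)=\psi_\nu(u)$ for some $\wt G$-covariant $u$ of type $\wedge^iV$.
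\end{lemma}
\begin{proof}
Split the element $\Omega$ of $\wh V$ into the commuting parts $\Omega_X$, $\Omega_C$, $\Omega_{X'}$ given by the blocks of $Z$. Then
$$\Phi_i=\sum_{i'\le i}\big\langle T_{i'},\ *\Pf_{N'-i'}\big\rangle .$$
Here the Pfaffians are those of $V'$, the bracket contracts $\wedge^{i'}V'$, and $T_{i'}$ is a scalar multiple of the component of $\exp(\Omega_X+\Omega_C)$ in $\wedge^iV\otimes\wedge^{i'}V'\otimes\wh U$. Each $T_{i'}$ is fixed by $\wt G\times\wt G'$.

Replace each $*\Pf_{N'-i'}$ by a $\wt G'$-covariant congruent to it modulo $J'$. This does not change the image under $\beta$. The result is a $\wt G$-covariant with components in $\wh U^+$, so Proposition \ref{prop:gens}(a) applies.
\end{proof}

\begin{proposition}\label{prop:untwisted}
An index $i$ is untwisted for $\nu$ in each of the following cases:
\begin{itemize}
\item[(a)] $i<d$;
\item[(b)] $d=0$, and no string satisfies $0\in\Delta_l\subseteq I_{i/2-1}$.
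\end{itemize}
\end{proposition}
\begin{proof}
In case (a), $(\wedge^{N-i}V)^{\wt L}=0$, so $\Pf_{N-i}\equiv0$ by Lemma \ref{lem:top}(b).

We prove (b) by induction on $k$, the case $V=0$ being trivial. If no string contains $0$, then $*\Pf_N$ is a nonzero scalar modulo $J_\nu$. The product $(*\Pf_N)(*\Pf_{N-i})$ is a $\wt G$-covariant, so $i$ is untwisted.

Otherwise we may assume $0\in\Delta_1$, and then $\Delta_1\not\subseteq I_{i/2-1}$. By \eqref{eq:zeros} and \eqref{eq:phi}, $\psi_\nu(*\Pf_{N-i})$ is a multiple of $\beta(\Phi_i)$. The hypothesis passes to $-\nu'$ and to all $i'\le i$. So the induction hypothesis and Lemma \ref{lem:lift} give the result.
\end{proof}

\section{Obstructed parameters}
We can now describe all the parameters at which surjectivity fails.

\begin{definition}\label{def:obs}
The parameter $\nu$ is {\bf obstructed} if one of the following holds:
\begin{itemize}
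\item[(C)] $G$ is symplectic, and $0\in\Delta_j\subseteq I_{d/2-1}$ for some $j$;
\item[(BD)] $G$ is orthogonal, $d>0$, and $I_{d/2}\subseteq\Delta_j$ for some $j$;
\item[(D)] $G$ is orthogonal, $d=0$, and $0\in\Delta_l\subseteq I_{h-1}$, $I_h\subseteq\Delta_j$ for some $j$, $l$ and some integer $h\geq1$.
\end{itemize}
\end{definition}

\begin{example}
For $GL(3)\times Sp(6)\subset Sp(12)$, the obstructed strings are $(-2,-1,0)$, $(-1,0,1)$ and $(0,1,2)$. For $GL(6)\times GL(2)\subset SO(16)$, the obstructed parameters are the four points $\nu=(\pm\frac12,\pm\frac12)$. In general the obstructed set is a finite union of hyperplanes in cases {\rm(C)} and {\rm(BD)}, and of affine subspaces of codimension two in case {\rm(D)}.
\end{example}

\begin{theorem}\label{thm:main}
Let $P$ be any parabolic subgroup of $Sp(N,\bb C)$ or $SO(N,\bb C)$, and let $\nu\in\bb C^k$. The following are equivalent:
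\begin{itemize}
\item[(1)] $\psi_\nu:U(\fg)\to D_\nu$ is onto;
\item[(2)] $\psi_\nu$ is onto on the diminutive $K$-types, that is, no $\wedge^{2s}V$ is deficient;
\item[(3)] $\nu$ is not obstructed.
\end{itemize}
\end{theorem}

Reading off Definition \ref{def:obs}, we obtain:
\begin{corollary}
Kostant's problem has a positive answer for $M(\nu)$ whenever its infinitesimal character is regular. It has a positive answer for all $\nu$ if and only if
$$\begin{cases}
a_j\geq d\ \text{ for all } j, & G\text{ symplectic};\\
a_j\le d\ \text{ for all } j, & G\text{ orthogonal},\ d>0;\\
\text{no even integer lies strictly between two of the } a_j, & G\text{ orthogonal},\ d=0.
\end{cases}$$
\end{corollary}

The implication (2) $\Rightarrow$ (3) rests on three lemmas, one for each kind of obstruction. Two of them use the following fact about orthogonal groups:
\begin{equation}\label{eq:rank}
\big(\wedge^{2s}V\otimes S(\fg)/(\Omega_1^s)\big)^{\wt G}=0\qquad(s\geq1),
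\end{equation}
where $(\Omega_1^s)$ is the ideal generated by the components of $\Omega_1^s$. To see this, recall that $(\Omega_1^s)$ is the prime ideal of the matrices of rank at most $2s-2$ \cite{DP}. A general such matrix is fixed by a subgroup $O(N-2s+2)$, and this subgroup has no invariants in $\wedge^{2s}V$.

\begin{lemma}[``Long string Lemma'']\label{lem:long}
Let $G$ be orthogonal, $d>0$ and $\Delta_1\supseteq I_{d/2}$. Then $E=\wedge^{N-d}V$ is deficient.
\end{lemma}
\begin{proof}
By \eqref{eq:zeros} and \eqref{eq:phi} with $i=d$, the components of $\Pf_{N-d}$ lie in $J_\nu$. They generate a $\wt G$-stable ideal. By \eqref{eq:rank}, every $\wt G$-covariant of type $E$ vanishes modulo this ideal. Any covariant of type $E$ is a sum of $\wt G$-covariants of types $E$ and $E\otimes\det$. Since $\dim E^{\wt L}=1$, Lemma \ref{lem:top}(b) gives
$$[E:B_\nu]\le\dim(E\otimes\det)^{\wt L}=\dim E^L-1.$$
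\end{proof}

\begin{lemma}[``Short string Lemma'']\label{lem:short}
Let $G$ be symplectic, $k=1$ and $0\in\Delta_1\subseteq I_{d/2-1}$. Let $h$ be the least integer with $\Delta_1\subseteq I_{h-1}$. Then $E=\wedge^{2h}V$ is deficient.
\end{lemma}
\begin{proof}
We have $h\le a$ and $h\le d/2$. So $E^L$ has as a basis the monomials of degree $h$ in the two $L$-invariant bivectors, and $\dim E^L=h+1$.

By Proposition \ref{prop:pf}, the Pfaffian $\Pf_{2h}$ of $W$ vanishes modulo $J_H$. Lift the matrix of minors $\wedge^{2h}T$ to $\bb A$ by symmetrization, and form
$$\langle\wedge^{2h}T,\ \Pf_{2h}\rangle\in E\otimes\bb A^{\wt H}.$$
This element is killed by $\theta$. It has degree $4h$, and its symbol is $\doteq\Omega_2^h$, because $T(T^*T)T^*=X^2$ for $X=TT^*$. It is therefore the image of an element of $E\otimes J_\nu$ with symbol $\doteq\Omega_2^h$.

By \eqref{eq:fft} and \eqref{eq:minpol} with $\ell=3$, the space $(E\otimes S(\fg)/\gr J_\nu)^G$ is spanned by the $h+1$ monomials $\Omega_0^t\Omega_2^{h-t}$. The one with $t=0$ vanishes, so $[E:B_\nu]\le h$.
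\end{proof}

\begin{lemma}[``Two string Lemma'']\label{lem:two}
Let $G$ be orthogonal, $k=2$, $d=0$ and $0\in\Delta_2$. Let $h$ be the least integer with $\Delta_2\subseteq I_{h-1}$, and suppose $\Delta_1\supseteq I_h$. Then $E=\wedge^{2h}V$ is deficient.
\end{lemma}
\begin{proof}
Since $h\le a_1$ and $h\le a_2$, we again have $\dim E^L=h+1$. By \eqref{eq:zeros} and \eqref{eq:phi}, $\Pf_{N-2h}$ vanishes modulo $J_\nu$.

By Proposition \ref{prop:pf}, the Pfaffian $\Pf_{2h}$ of $V'$ vanishes modulo $J'$. So $\beta$ kills the element
$$\langle\wedge^{2h}C,\ \Pf_{2h}\rangle\in E\otimes\wh U^+$$
of degree $3h$. Modulo \eqref{eq:square} its symbol is $\doteq\Omega_3^h$, because $CX'C'=X^3$. By Proposition \ref{prop:gens}(a), the components of $\Omega_3^h$ lie in $\gr J_\nu$.

Let $\fk a\subseteq\gr J_\nu$ be the ideal generated by the traces and the components of $X^4$, $\Omega_3^h$ and $\Omega_1^{N/2-h}$. It is $\wt G$-stable, so
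$$(E\otimes S(\fg)/\fk a)^G\cong(\wedge^{2h}V\otimes S(\fg)/\fk a)^{\wt G}\oplus(\wedge^{N-2h}V\otimes S(\fg)/\fk a)^{\wt G}.$$
The second summand is zero by \eqref{eq:rank}. By \eqref{eq:fft}, the first is spanned by the $\Omega_1^t\Omega_3^{h-t}$ with $1\le t\le h$. Hence $[E:B_\nu]\le h$.
\end{proof}

\medskip
\noindent{\it Proof of Theorem \ref{thm:main}.} Clearly (1) implies (2). Suppose $\nu$ is obstructed. Delete all strings except the one or two that occur in Definition \ref{def:obs}. One of the three lemmas then gives a deficient even exterior power. By Lemma \ref{lem:top}(c), it stays deficient when the other strings are put back one at a time. So (2) implies (3).

Now let $\nu$ be unobstructed. We prove (1) by induction on $k$, first for $d=0$ and both kinds of groups, and then for $d>0$. Call a string {\it inner} if it is contained in $I_{d/2-1}$. There are no inner strings when $d=0$.

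\subsection{Initial Step} Suppose all strings are inner. If $k=0$, then $D_\nu=\bb C$ and there is nothing to prove. Otherwise $d>0$, and $a_j<d$ for all $j$. We use Theorem \ref{thm:howe} together with the case $d=0$ for the group $H$.

If $G$ is orthogonal, then $H=\wt H$ is symplectic, and its parameter is unobstructed. So $\psi_H$ and $\theta$ are onto. Since $\bb A^H$ is the image of $U(\fg)$, the map $\psi_\nu$ is onto.

If $G$ is symplectic, then no string contains $0$, because (C) fails. So the parameter of $H$ is unobstructed, and again $\theta$ is onto. The central Pfaffian of $U(\fk h)$ is a nonzero scalar modulo $J_H$, and $\theta$ sends it to this scalar. Multiplication by it carries the $\det$-isotypic part of $\bb A^H$ into $\bb A^{\wt H}$. Hence
$$D_\nu=\theta(\bb A^H)=\theta(\bb A^{\wt H})=B_\nu.$$

\subsection{Induction Step} Suppose some string is not inner. Among the entries of the non-inner strings and their negatives, choose one, $b$, with least real part. By Theorem \ref{thm:BJ}, we may assume that $b$ is the lowest entry of $\Delta_1$ and that $\Delta_1$ is not inner.

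The parameter $-\nu'$ is unobstructed, so condition (i) of Theorem \ref{thm:double} holds by induction. We check (ii). By the choice of $b$, the set $\pm(b-\bb Z_{>0})$ misses the non-inner strings. All other coordinates of the infinitesimal character lie in $I_{d/2}$. Suppose $b-t\in I_{d/2}$ for some integer $t>0$. Then $b\in\frac d2+\bb Z$ and $b\geq1-\frac d2$. The entries of $\Delta_1$ lie between $b$ and $-b$, so $\Delta_1$ is inner, a contradiction. Thus (ii) holds, and $\beta$ is onto.

If $G$ is symplectic, Proposition \ref{prop:gens}(a) gives $D_\nu=B_\nu$. Let $G$ be orthogonal. By Proposition \ref{prop:gens}, it remains to show that each $\beta(\Phi_i)$ has its components in $B_\nu$. This depends on the position of $\Delta_1$.

\medskip
\noindent\underline{(i) $\Delta_1\not\supseteq I_{i/2}$:} By \eqref{eq:zeros} and \eqref{eq:phi}, $\beta(\Phi_i)$ is a multiple of $\psi_\nu(*\Pf_{N-i})$.

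\medskip
\noindent\underline{(ii) $\Delta_1\supseteq I_{i/2}$:} If $d>0$, then $i<d$, because $i\equiv d\pmod 2$ and (BD) fails. If $d=0$, then no string satisfies $0\in\Delta_l\subseteq I_{i/2-1}$, because (D) fails. In both cases Proposition \ref{prop:untwisted} shows that every index $i'\le i$ for $V'$ is untwisted for $-\nu'$. By Lemma \ref{lem:lift}, $\beta(\Phi_i)$ has its components in $B_\nu$.

\medskip
So $D_\nu=B_\nu$, and the proof is complete. \qed

\bigskip
We close by comparing the theorem with the example of \cite{V1}, which is also the last example of \cite{BW2}.

\begin{example}
Let $G=Sp(8,\bb C)$ and $L=GL(2)\times Sp(4)$. The Richardson orbit has columns $(4,2,2)$, and its closure is not normal. The $L$-invariants in $\wedge^0V$, $\wedge^2V$ and $\wedge^4V$ have dimensions $1$, $2$ and $3$. So each of the diminutive $K$-types $V_{(0000)}$, $V_{(1100)}$, $V_{(1111)}$ occurs once in $D_\nu$.

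The string is $(\nu-\frac12,\nu+\frac12)$, and condition {\rm(C)} reads $0\in\Delta_1\subseteq\{-1,0,1\}$. Hence $\psi_\nu$ is onto if and only if $\nu\neq\pm\frac12$. At $\nu=\pm\frac12$, Lemma \ref{lem:short} applies with $h=2$. The surviving monomials $\Omega_0^2$ and $\Omega_0\Omega_2$ have no primitive part, so $V_{(1111)}$ does not occur in $B_\nu$. This is the $K$-type that separates the functions on the orbit from those on its closure in \cite{BW2}.
\end{example}

\begin{thebibliography}{BW2}

\bibitem[BW1]{BW1} D. Barbasch and K. D. Wong, {\it Admissible modules and normality of classical nilpotent orbits I}, arXiv:1801.06909.

\bibitem[BW2]{BW2} D. Barbasch and K. D. Wong, {\it Admissible modules and normality of classical nilpotent orbits II}, arXiv preprint, 2022.

\bibitem[BB]{BB} W. Borho and J.-L. Brylinski, {\it Differential operators on homogeneous spaces I}, Invent. Math. {\bf 69} (1982), 437--476.

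\bibitem[BJ]{BJ} W. Borho and J. C. Jantzen, {\it \"Uber primitive Ideale in der Einh\"ullenden einer halbeinfachen Lie-Algebra}, Invent. Math. {\bf 39} (1977), 1--53.

\bibitem[Br]{Br} R. Brylinski, {\it Dixmier algebras for classical complex nilpotent orbits via Kraft-Procesi models I}, arXiv:math/0201103.

\bibitem[CD]{CD} N. Conze-Berline and M. Duflo, {\it Sur les repr\'esentations induites des groupes semi-simples complexes}, Compositio Math. {\bf 34} (1977), 307--336.

\bibitem[DP]{DP} C. De Concini and C. Procesi, {\it A characteristic free approach to invariant theory}, Adv. Math. {\bf 21} (1976), 330--354.

\bibitem[GJ]{GJ} O. Gabber and A. Joseph, {\it On the Bernstein-Gelfand-Gelfand resolution and the Duflo sum formula}, Compositio Math. {\bf 43} (1981), 107--131.

\bibitem[GPR]{GPR} S. Gelbart, I. Piatetski-Shapiro and S. Rallis, {\it Explicit constructions of automorphic $L$-functions}, Lecture Notes in Math. {\bf 1254}, Springer, 1987.

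\bibitem[Ho]{Ho} R. Howe, {\it Remarks on classical invariant theory}, Trans. Amer. Math. Soc. {\bf 313} (1989), 539--570.

\bibitem[IU]{IU} M. Itoh and T. Umeda, {\it On central elements in the universal enveloping algebras of the orthogonal Lie algebras}, Compositio Math. {\bf 127} (2001), 333--359.

\bibitem[Ja]{Ja} J. C. Jantzen, {\it Einh\"ullende Algebren halbeinfacher Lie-Algebren}, Springer, 1983.

\bibitem[Jo]{Jo} A. Joseph, {\it Kostant's problem, Goldie rank and the Gelfand-Kirillov conjecture}, Invent. Math. {\bf 56} (1980), 191--213.

\bibitem[KP1]{KP1} H. Kraft and C. Procesi, {\it Closures of conjugacy classes of matrices are normal}, Invent. Math. {\bf 53} (1979), 227--247.

\bibitem[KP2]{KP2} H. Kraft and C. Procesi, {\it On the geometry of conjugacy classes in classical groups}, Comment. Math. Helv. {\bf 57} (1982), 539--602.

\bibitem[MN]{MN} K. McGerty and T. Nevins, {\it Compatibility of $t$-structures for quantum symplectic resolutions}, Duke Math. J. {\bf 165} (2016), 2529--2585.

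\bibitem[V1]{V1} D. A. Vogan, {\it The orbit method and primitive ideals for semisimple Lie algebras}, in Lie algebras and related topics, CMS Conf. Proc. {\bf 5} (1986), 281--316.

\bibitem[V2]{V2} D. A. Vogan, {\it Irreducibility of discrete series representations for semisimple symmetric spaces}, Adv. Stud. Pure Math. {\bf 14} (1988), 191--221.

\end{thebibliography}
\end{document}
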